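\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KT}{\mathbb{KT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}

\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of Strong Consistency for Context Tree Estimation in Variable Length Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dumont's theorem that penalized maximum likelihood recovers the context tree of a variable length hidden Markov model, eventually almost surely and with no bound on the depth. The penalty and its threshold are unchanged. One change of measure eliminates all wrong trees, large and small. The entropy rate theory of hidden Markov models is therefore not needed, and neither are the two moment assumptions of the original theorem. We also recover its Gaussian and Poisson applications.
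\end{abstract}

\section{Introduction}

In a variable length hidden Markov model (VLHMM), one observes noisy versions $Y_1,Y_2,\ldots$ of hidden letters $X_1,X_2,\ldots$ from an alphabet of known size $k$. The law of the next hidden letter is determined by a final segment of the past, its context, and the possible contexts are the leaves of a tree \cite{Ris83}. Dumont \cite{Dum11} proved that maximum likelihood with an explicit penalty of order $\log n$ is a strongly consistent estimator of this tree, even when trees of all depths compete.

His proof has two unrelated halves. Trees larger than the true one are excluded by comparing the maximum likelihood with a Krichevsky--Trofimov mixture \cite{KT81}, as in order estimation for hidden Markov models \cite{Fin90,LN94,GB03,CGG09}. For the other trees, the reader is sent to Leroux's proof of the consistency of maximum likelihood \cite{L92}, and most of the difficulty lies there. That proof obtains the limit of the normalized log-likelihood from Kingman's subadditive ergodic theorem, constructs a representation of the limit, compares it with the entropy rate, and makes the comparison uniform in the parameter. Douc, Moulines, Olsson and van Handel \cite{DMOH11} replaced the first two steps by tests based on block frequencies. Their argument, which is the closest to ours, still uses the generalized Shannon--McMillan--Breiman theorem, a submultiplicative bound on the likelihood, and logarithmic moments.

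The aim of this paper is to show that the inequality which excludes large trees also excludes the others. A mixture is an average of laws in the model, so an event that is exponentially unlikely under all these laws is exponentially unlikely under the mixture. We thus need only one test of the true law against a whole wrong model. The model contains reducible and slowly mixing chains, under which block frequencies need not concentrate. We get around this by comparing the frequencies with the block probabilities of the chain \emph{started from the empirical distribution of its own hidden path}. The difference is a sum of martingales with bounded increments, whatever the transition probabilities. No limit of a log-likelihood is ever taken. The outside tools are Stirling's formula, the Azuma--Hoeffding inequality and basic ergodic theory.

The treatment of large trees remains Dumont's. Controlling a mixture by a uniform test is the idea of Schwartz \cite{Sch65}, and was used for Bayesian order estimation in \cite{CR08,GR14}. The block frequency tests come from \cite{DMOH11}; see also \cite{GB03} for a large deviations study of underestimation on finite alphabets. Our covering argument is in the manner of Wald \cite{Wal49}, and the identifiability lemma adapts an argument of Teicher \cite{Tei67}.

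The conclusion and the constants are those of \cite[Theorem~1]{Dum11}, whose assumptions (A5) and (A6) we drop. We spell out two things that the original proof uses tacitly, each in a weaker form. First, that proof treats the likelihood at the true parameter as the density of the data; we ask only for the bound (\ref{init}). Second, its appeal to \cite{L92} needs the emission parameter set to become compact once a point at infinity is added. Without some condition of this kind the statement is false (Appendix~\ref{app:ex}).

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:theo} proves the theorem and applies it to Gaussian emissions with known variance and to Poisson emissions. Section~\ref{sec:gauss} treats an unknown variance. Two short lemmas are proved in the Appendix.

\section{Setting and notation}
\label{sec:not}

\subsection{Context trees}

Let $\X=\{1,\ldots,k\}$ with $k\ge2$, and write $x_{i:j}$ for $x_i\ldots x_j$. A \emph{complete tree} $\tau$ is a finite set of words that contains exactly one postfix of each sequence $x_{-\infty:0}$. Its words are the leaves of a rooted tree whose internal nodes have $k$ children each. All trees below are complete. The depth $d=d(\tau)$ is the length of the longest word, and for $w\in\X^d$ the postfix of $w$ in $\tau$ is denoted by $\tau(w)$. We write $\tau\sim\tau'$ if a permutation of $\X$ maps $\tau$ to $\tau'$.

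There are at most $4^t$ trees with $t$ leaves. Indeed, such a tree has $(kt-1)/(k-1)<2t$ nodes, and it is determined by the binary word that records, in depth-first order, which nodes are leaves.

Let $\Theta_{t,\tau}$ be the compact set of arrays $\theta_t=(P_{s,x})_{s\in\tau,x\in\X}$ whose rows are probability vectors. Put $W_i=X_{i-d+1:i}$. Under $\theta_t$, the letter $X_{i+1}$ equals $x$ with conditional probability $P_{\tau(W_i),x}$ given the past. Thus $(W_i)$ is a Markov chain on $\X^d$.

\subsection{The hidden model and the estimator}

Given the hidden letters, the $Y_i$ are independent and take values in a Polish space $\Y$. When $X_i=x$, the variable $Y_i$ has density $g_{\theta_{e,x},\eta}$ with respect to a $\sigma$-finite measure $\mu$. The emission parameter $\theta_e=(\theta_{e,1},\ldots,\theta_{e,k},\eta)$ ranges over a subset $\Theta_e$ of a Euclidean space, and $g_{\theta_e}$ denotes the vector of the $k$ densities.

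For $\theta\in\Theta_\tau=\Theta_{t,\tau}\times\Theta_e$ and a law $\rho$ on $\X^d$, let $\PP_{\theta,\rho}$ be the law of the model with $W_0\sim\rho$. Under it, $Y_{1:n}$ has density
\begin{equation}
\label{lik}
p_{\theta,\rho}(y_{1:n})=\sum_{x_{1-d:n}}\rho(x_{1-d:0})\prod_{i=1}^nP_{\tau(x_{i-d:i-1}),x_i}\prod_{i=1}^ng_{\theta_{e,x_i},\eta}(y_i).
\end{equation}
We identify a set $B\subset\Y^n$ with the event $\{Y_{1:n}\in B\}$. The likelihood is computed with a fixed initial law $\nu_d$ for each depth, and we omit $\rho$ from the notation when $\rho=\nu_{d(\tau)}$. With $L_\tau=\sup_{\theta\in\Theta_\tau}p_\theta$, the estimator of \cite{Dum11} is
\begin{equation*}
\hat\tau_n\in\argmin_\tau\big\{-\log L_\tau(Y_{1:n})+\pen_\alpha(n,\tau)\big\},
\qquad
\pen_\alpha(n,\tau)=\sum_{t=1}^{|\tau|}\frac{(k-1)t+\alpha}{2}\,\log n .
\end{equation*}

The data come from a stationary VLHMM whose hidden process has minimal complete context tree $\tau^\star$. Its parameter is $\theta^\star\in\Theta_{\tau^\star}$, its law is $\PP_\star$, and the density of $Y_{1:n}$ is $p_\star$. ``Eventually a.s.'' always refers to $\PP_\star$. We take the initial law to be compatible with the data, in the sense that
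\begin{equation}
\label{init}
\sup_n\ p_\star(Y_{1:n})/p_{\theta^\star}(Y_{1:n})<\infty\qquad\PP_\star\text{-a.s.}
\end{equation}
The bound on overestimation in \cite{Dum11} treats this ratio as equal to $1$. Condition (\ref{init}) is automatic if $\nu_{d(\tau^\star)}$ charges every word, since the ratio is then at most $1/\min_w\nu_{d(\tau^\star)}(w)$. It holds for \emph{every} initial law if the true chain is irreducible and aperiodic on $\X^{d(\tau^\star)}$ and the true emission densities are a.s.\ positive at $Y_1$; (A5) of \cite{Dum11} implies this positivity. To see it, split both densities according to the value of $W_N$, at a time $N$ when every word has positive probability. We make no claim when (\ref{init}) fails.

\section{The general consistency theorem}
\label{sec:theo}

\subsection{A mixture inequality}

Let $\pi_t$ be the law on $\Theta_{t,\tau}$ under which the rows are independent and Dirichlet$(\frac12,\ldots,\frac12)$. Given probability measures $\pi_e^n$ on $\Theta_e$, put
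\[
\KT_\tau^n(y_{1:n})=\int p_\theta(y_{1:n})\,\pi_t(d\theta_t)\,\pi_e^n(d\theta_e).
\]
For $b>0$, let $E_n$ be the set of $y_{1:n}$ such that
\begin{equation}
\label{En}
\sup_{\theta_e\in\Theta_e}\prod_{i=1}^ng_{\theta_{e,x_i},\eta}(y_i)\le n^b\int\prod_{i=1}^ng_{\theta_{e,x_i},\eta}(y_i)\,\pi_e^n(d\theta_e)\qquad\text{for all }x_{1:n}\in\X^n .
\end{equation}
The following crude form of \cite[Proposition~1]{Dum11} is enough for us.

\begin{pr}
\label{pr:mix}
There is a constant $D=D(k)$ such that, for all $\tau$ and $n\ge1$,
\[
L_\tau\le D^{|\tau|}\,n^{b+(k-1)|\tau|/2}\ \KT_\tau^n\qquad\text{on }E_n .
\]
\end{pr}

\begin{proof}
Let $a_1,\ldots,a_k\ge0$ be integers with sum $N\in\{1,\ldots,n\}$. The maximum of $\prod_xP_x^{a_x}$ over probability vectors and its Dirichlet average are, respectively,
\[
\frac{\prod_x(a_x/e)^{a_x}}{(N/e)^N}
\qquad\text{and}\qquad
\frac{\Gamma(k/2)}{\Gamma(1/2)^k}\,\frac{\prod_x\Gamma(a_x+1/2)}{\Gamma(N+k/2)} .
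\]
By Stirling's formula, $\Gamma(a+1/2)$ and $\Gamma(N+k/2)$ are within constant factors of $(a/e)^a$ and $(N/e)^NN^{(k-1)/2}$. So the maximum is at most $Dn^{(k-1)/2}$ times the average. Taking $D\ge1$ covers $N=0$ too.

In each term of (\ref{lik}), apply this bound to the transitions out of each context, and apply (\ref{En}) to the emissions. Then sum the terms.
\end{proof}

\subsection{Strong consistency}

Call $\tau$ a \emph{small wrong tree} if $|\tau|\le|\tau^\star|$ and $\tau\nsim\tau^\star$. The first three assumptions are those of \cite{Dum11}.

\begin{itemize}
\item \textbf{(A1)}. The true chain $(W_i)$ is irreducible.
\item \textbf{(A2)}. If $\tau$ is a small wrong tree, $\theta\in\Theta_\tau$, and $(X_i)$ is stationary and ergodic with transitions $\theta_t$, then the law of $(\theta_{e,X_i})_i$ differs from the law of $(\theta^\star_{e,X_i})_i$ under $\PP_\star$.
\item \textbf{(A3)}. If $\theta_e,\theta_e'\in\Theta_e$ and probability vectors $\beta,\beta'$ satisfy $\sum_x\beta_xg_{\theta_{e,x},\eta}=\sum_x\beta'_xg_{\theta'_{e,x},\eta'}$ $\mu$-a.e., then $\sum_x\beta_x\delta_{\theta_{e,x}}=\sum_x\beta'_x\delta_{\theta'_{e,x}}$ and $\eta=\eta'$.
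\item \textbf{(A4)}. For each $y$, the map $\theta_e\mapsto g_{\theta_e}(y)$ is continuous. Moreover, $\Theta_e$ is a dense subspace of a compact metric space $\overline\Theta_e$, and for each $u\in\overline\Theta_e$ there is $u'\in\Theta_e$ such that, coordinatewise,
\[
\limsup_{\theta_e\to u}g_{\theta_e}(y)\le g_{u'}(y)\qquad\text{for $\mu$-a.e. }y .
\]
\end{itemize}

Here $\limsup$ is the limit of the suprema over shrinking balls. By continuity, all suprema over parameters can be taken over countable sets, so they are measurable. Under (A1) the sequence $(Y_i)$ is ergodic, being a coordinatewise function of an ergodic process and an independent i.i.d.\ sequence.

In \cite{Dum11}, (A4) asks that $g_{\theta_e}(y)$ be continuous and vanish at infinity. For closed $\Theta_e$ this implies our version: add a point $\infty$ if $\Theta_e$ is unbounded, take $u'=u$ for $u\in\Theta_e$, and take any $u'$ for $u=\infty$. The same works for any locally compact $\Theta_e$ if ``at infinity'' means outside compact subsets. Our version also lets some of the $k$ densities vanish while the others do not, as happens in all three applications.

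\begin{theo}
\label{th:main}
Assume \textbf{(A1)}--\textbf{(A4)}, and suppose that the priors $\pi_e^n$ and the number $b>0$ satisfy
\begin{equation}
\label{prior}
Y_{1:n}\in E_n\quad\text{eventually a.s.}
\end{equation}
If $\alpha>2(b+1)$, then $\hat\tau_n\sim\tau^\star$ eventually a.s.
\end{theo}

Assumptions (A1)--(A4) serve only to build the following test, which we do in the next subsection.

\begin{pr}
\label{pr:test}
Assume \textbf{(A1)}--\textbf{(A4)} and let $\tau$ be a small wrong tree. There are sets $A_n\subset\Y^n$ and constants $C,c>0$ such that $Y_{1:n}\in A_n$ eventually a.s., and $\PP_\theta(A_n)\le Ce^{-cn}$ for all $\theta\in\Theta_\tau$ and all $n$.
\end{pr}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G_n=E_n\cap\{p_\star\le L_{\tau^\star}\log n\}$. By (\ref{init}) and (\ref{prior}), $Y_{1:n}\in G_n$ eventually a.s. Let $F_{n,\tau}$ be the part of $G_n$ on which $\tau$ does at least as well as $\tau^\star$, that is, on which
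\[
L_{\tau^\star}\le e^{\pen_\alpha(n,\tau^\star)-\pen_\alpha(n,\tau)}L_\tau .
\]
By Proposition~\ref{pr:mix}, $p_\star\le c_{n,\tau}\KT^n_\tau$ on $F_{n,\tau}$, where
\[
c_{n,\tau}=D^{|\tau|}\,n^{b+(k-1)|\tau|/2}\,e^{\pen_\alpha(n,\tau^\star)-\pen_\alpha(n,\tau)}\log n .
\]
Since $\KT^n_\tau$ is an average of the densities $p_\theta$, integration gives, for every measurable $A\subset\Y^n$,
\begin{equation}
\label{key}
\PP_\star(F_{n,\tau}\cap A)\le c_{n,\tau}\sup_{\theta\in\Theta_\tau}\PP_\theta(A).
\end{equation}

\emph{Large trees.} If $|\tau|=|\tau^\star|+j$ with $j\ge1$, the penalty of $\tau$ exceeds that of $\tau^\star$ by at least $\frac12((k-1)|\tau|+\alpha j)\log n$. Taking $A=\Y^n$ in (\ref{key}) and counting trees, we get, for large $n$,
\[
\sum_{|\tau|>|\tau^\star|}\PP_\star(F_{n,\tau})\le n^b\log n\sum_{j\ge1}(4D)^{|\tau^\star|+j}n^{-\alpha j/2}=O\big(n^{b-\alpha/2}\log n\big).
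\]
This is summable because $\alpha>2(b+1)$.

\emph{Small wrong trees.} There are finitely many. For each of them $c_{n,\tau}$ grows at most polynomially in $n$, so (\ref{key}) and Proposition~\ref{pr:test} show that $\PP_\star(F_{n,\tau}\cap A_n)$ is summable. Also $Y_{1:n}\in A_n$ eventually a.s.

By the Borel--Cantelli lemma, eventually a.s.\ $\tau^\star$ does strictly better than every tree $\tau\nsim\tau^\star$. The minimum defining $\hat\tau_n$ is then attained, and only at trees equivalent to $\tau^\star$.
\end{proof}

\subsection{A uniform test}

We use the following identifiability statement, proved in Appendix~\ref{app:id}.

\begin{lem}
\label{lem:id}
Assume \textbf{(A1)}--\textbf{(A3)} and let $\tau$ be a small wrong tree. For every $\theta\in\Theta_\tau$ and every $\rho$, the sequence $(Y_i)_{i\ge1}$ has different laws under $\PP_{\theta,\rho}$ and $\PP_\star$.
\end{lem}

We also use the Azuma--Hoeffding inequality \cite{Azu67}: a sum of at most $N$ martingale differences, each bounded by $1$ in absolute value, is at least $s>0$ with probability at most $e^{-s^2/(2N)}$.

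\begin{proof}[Proof of Proposition~\ref{pr:test}]
We first find $\epsilon>0$, a block length $q$ and sets $B_1,\ldots,B_r\subset\Y^q$ such that
\begin{equation}
\label{sep}
\text{for all $\theta\in\Theta_\tau$ and all $\rho$, some $j$ satisfies}\quad\PP_{\theta,\rho}(B_j)\le\PP_\star(B_j)-2\epsilon .
\end{equation}
Let $\Xi$ be the set of triples $\xi=(\theta_t,\theta_e,\rho)$, and let $\overline\Xi$ be the compact space obtained by letting the middle coordinate range over $\overline\Theta_e$. Fix $\zeta=(\theta_t,u,\rho)\in\overline\Xi$ and put $\zeta'=(\theta_t,u',\rho)\in\Xi$. By Lemma~\ref{lem:id}, the probability densities $p_{\zeta'}$ and $p_\star$ define different laws on some $\Y^q$. Hence $\PP_\star(p_{\zeta'}<\lambda p_\star)>0$ for some $\lambda<1$. By (A4) and (\ref{lik}), $\limsup_{\xi\to\zeta}p_\xi\le p_{\zeta'}$ a.e. So for a small enough open ball $U$ around $\zeta$, the set
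\[
B=\Big\{y_{1:q}:\ \sup_{\xi\in U\cap\Xi}p_\xi(y_{1:q})<\lambda\,p_\star(y_{1:q})\Big\}
\]
has $\PP_\star(B)>0$. By its definition, $\PP_\xi(B)\le\lambda\PP_\star(B)$ for all $\xi\in U\cap\Xi$. Cover $\overline\Xi$ by finitely many such balls, and pad the corresponding sets $B_j$ with factors $\Y$ to a common length $q$. Then (\ref{sep}) holds with $2\epsilon=\min_j(1-\lambda_j)\PP_\star(B_j)$.

Now let $A_n=\emptyset$ for $n<q$. For $n\ge q$, put $N=n-q+1$ and
\[
A_n=\Big\{y_{1:n}:\ \frac1N\sum_{i=0}^{N-1}\one_{B_j}(y_{i+1:i+q})\ge\PP_\star(B_j)-\epsilon\ \text{ for }j=1,\ldots,r\Big\}.
\]
By Birkhoff's ergodic theorem, $Y_{1:n}\in A_n$ eventually a.s. Fix $\theta\in\Theta_\tau$ and, working under $\PP_\theta$, set
\[
\Delta_{i,j}=\one_{B_j}(Y_{i+1:i+q})-\PP_{\theta,\delta_{W_i}}(B_j),
\qquad
\hat\rho=\frac1N\sum_{i=0}^{N-1}\delta_{W_i}.
\]
Since $\PP_{\theta,\rho}$ is linear in $\rho$,
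\[
\frac1N\sum_{i=0}^{N-1}\Delta_{i,j}=\frac1N\sum_{i=0}^{N-1}\one_{B_j}(Y_{i+1:i+q})-\PP_{\theta,\hat\rho}(B_j).
\]
Property (\ref{sep}) holds for every $\rho$, and so for the random law $\hat\rho$. On $A_n$ we therefore have $\sum_i\Delta_{i,j}\ge N\epsilon$ for some $j$.

Split each of these $r$ sums according to the residue of $i$ modulo $q$. On $A_n$, one of the $rq$ resulting sums is at least $N\epsilon/q$. Each is a sum of martingale differences bounded by $1$: the variable $\Delta_{i,j}$ is determined by the joint history of $X$ and $Y$ up to time $i+q$, and by the Markov property it has mean zero given that history up to time $i$. Thus
\[
\PP_\theta(A_n)\le rq\,\exp\Big(-\frac{N\epsilon^2}{2q^2}\Big),
\]
and this bound does not depend on $\theta$.
\end{proof}

\subsection{Gaussian emissions with known variance and Poisson emissions}
\label{sec:ex}

In the applications, state $j$ has an unknown mean $m_j$. Put $\ell=\log n$. For Gaussian and Poisson emissions $\E_\star e^{2|Y_1|}<\infty$, so $\PP_\star(|Y_n|>\log n)=O(n^{-2})$. By the Borel--Cantelli lemma,
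\begin{equation}
\label{max}
\max_{i\le n}|Y_i|\le\ell\quad\text{eventually a.s.}
\end{equation}
Given $x_{1:n}$, let $n_j$ be the number of indices with $x_i=j$, and let $\hat m_j$ be the average of the corresponding $Y_i$, or $0$ if $n_j=0$. Under (\ref{max}), $|\hat m_j|\le\ell$.

The \emph{deficit} of $\theta_e$ is the amount by which $\sum_i\log g_{\theta_{e,x_i},\eta}(Y_i)$ falls short of its supremum. Suppose that, eventually a.s.\ and uniformly in $x_{1:n}$, the deficit is bounded by a constant on a set of prior mass at least $n^{-b_0-o(1)}$. Restricting the integral in (\ref{En}) to that set gives (\ref{prior}) for every $b>b_0$.

\begin{pr}
Let the emissions be Gaussian with known variance $\sigma^2$ and means in $\R$, or Poisson with means in $(0,\infty)$. Under \textbf{(A1)} and \textbf{(A2)}, if $\alpha>k+2$, then $\hat\tau_n\sim\tau^\star$ eventually a.s.
\end{pr}

\begin{proof}
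In both cases we check (A3) and (A4) and obtain $b_0=k/2$.

A finite mixture of normal laws determines its mixing distribution \cite{Tei63}, which gives (A3) in the Gaussian case. For (A4), take $\overline\Theta_e=[-\infty,\infty]^k$ and obtain $u'$ by replacing the infinite coordinates of $u$ by $0$. Let $\pi^n_e$ be uniform on $[-2\ell,2\ell]^k$. The deficit is $\sum_jn_j(m_j-\hat m_j)^2/(2\sigma^2)$. It is at most $1/(2\sigma^2)$ on the cube $0\le m_j-\hat m_j\le n^{-1/2}$, whose mass is $(4\ell\sqrt n)^{-k}$.

In the Poisson case, we allow zero means. By continuity this does not change $L_\tau$. It preserves (A2), because a chain that reproduces the law of $(m^\star_{X_i})$ never visits a state of mean $0$, and such a mean can be reset to $1$. The generating functions $z\mapsto e^{m(z-1)}$, $m\ge0$, are linearly independent, which gives (A3). Assumption (A4) holds as above with $[0,\infty]^k$. Under $\pi_e^n$, let the $\sqrt{m_j}$ be independent and uniform on $[0,2\ell]$. If $m_j>\hat m_j$ for all $j$, then $\log v\ge1-1/v$ bounds the deficit as follows:
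\[
\sum_jn_j\Big(m_j-\hat m_j-\hat m_j\log\frac{m_j}{\hat m_j}\Big)\le\sum_jn_j\frac{(m_j-\hat m_j)^2}{m_j}\le4\sum_jn_j\big(\sqrt{m_j}-\sqrt{\hat m_j}\big)^2,
\]
where the logarithmic term is $0$ if $\hat m_j=0$. This is at most $4$ on the set $0<\sqrt{m_j}-\sqrt{\hat m_j}\le n^{-1/2}$, whose mass is $(2\ell\sqrt n)^{-k}$.
\end{proof}

\section{Gaussian emissions with unknown variance}
\label{sec:gauss}

Now $\theta_e=(m_1,\ldots,m_k,\sigma)\in\R^k\times(0,\infty)$, and the true variance is $\sigma_\star^2$. The coordinates $m_j/\sigma^2$ used in \cite{Dum11} give the same assumption (A2), by rescaling the means. The next result is Theorem~2 of that paper.

\begin{theo}
\label{th:gauss}
Under \textbf{(A1)} and \textbf{(A2)}, if $\alpha>k+3$, then $\hat\tau_n\sim\tau^\star$ eventually a.s.
\end{theo}

We need a lower bound on $\hat\sigma^2=\frac1n\sum_i(Y_i-\hat m_{x_i})^2$ that is uniform in $x_{1:n}$. In \cite{Dum11} it comes from $k$-means clustering and a uniform ergodic theorem over intervals. A union bound suffices, as Appendix~\ref{app:var} shows.

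\begin{lem}
\label{lem:var}
Eventually a.s., $\hat\sigma\ge1/\ell$ for all $x_{1:n}\in\X^n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Assumption (A3) again follows from \cite{Tei63}. For (A4), take $\overline\Theta_e=[-\infty,\infty]^k\times[0,\infty]$. The normal density at $y$ is at most $\min(1/\sigma,1/|y-m|)$, so it tends to $0$ if $\sigma\to\infty$ or $|m|\to\infty$. It also tends to $0$ if $\sigma\to0$ and $m$ has a limit other than $y$. So we obtain $u'$ by replacing infinite means by $0$, and a value $\sigma\in\{0,\infty\}$ by $1$.

Let $\pi^n_e$ be uniform on $[-2\ell,2\ell]^k\times(0,2\ell]$. By (\ref{max}) and Lemma~\ref{lem:var} we may assume that $|\hat m_j|\le\ell$ and $1/\ell\le\hat\sigma\le\ell$. Consider the cube on which $\sigma-\hat\sigma$ and all the $m_j-\hat m_j$ lie in $[0,1/(\ell\sqrt n)]$. Its mass is at least $(4\ell^2\sqrt n)^{-(k+1)}$. On it, $\sigma=\hat\sigma(1+v)$ with $0\le v\le n^{-1/2}$, and the deficit is
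\[
n\Big[\log(1+v)+\frac{(1+v)^{-2}-1}{2}\Big]+\sum_j\frac{n_j(m_j-\hat m_j)^2}{2\sigma^2}\le\frac32nv^2+\frac12\le2,
\]
because $\log(1+v)\le v$ and $(1+v)^{-2}\le1-2v+3v^2$. So Theorem~\ref{th:main} applies with any $b>(k+1)/2$.
\end{proof}

\section{Conclusion}

Both kinds of error in context tree estimation are controlled by the single inequality (\ref{key}). For a large tree, the penalty makes its first factor small. For a small wrong tree, a block frequency test makes its second factor small. The test needs no mixing property of the competing chains and no moment of the emission log-densities. The question raised in \cite{Dum11} of the smallest consistent penalty is not addressed here.

\appendices

\section{Proof of Lemma \ref{lem:id}}
\label{app:id}

Suppose that $(\theta,\rho)$ gives $(Y_i)$ its true law, and let $Q$ be the transition matrix of $(W_i)$ under $\theta$. The true law is stationary, so every initial law $\rho Q^i$ gives it too. By linearity, so does any limit point of the Ces\`aro averages of the $\rho Q^i$, and such a point is $Q$-invariant. An invariant law is a convex combination of the invariant laws of the recurrent classes. The true law of $(Y_i)$ is ergodic, hence extreme among stationary laws, so we may take $\rho$ to be the invariant law of one class. Then $(X_i)$ is stationary and ergodic under $\PP_{\theta,\rho}$.

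Put $Z_i=\theta_{e,X_i}$ under $\PP_{\theta,\rho}$ and $Z_i=\theta^\star_{e,X_i}$ under $\PP_\star$. Fix $n$. As in \cite{Tei67}, we replace one coordinate at a time. Suppose that $(Z_{1:i-1},Y_{i:n})$ has the same law under both measures, which is true for $i=1$. Let $H$ be an event of positive probability defined by $(Z_{1:i-1},Y_{i+1:n})$. Given $H$, the variable $Y_i$ has the same law under both measures. Under either one, this law is the mixture of its emission densities with weights $\PP(X_i=x\mid H)$. By (A3), $Z_i$ has the same law given $H$ under both measures. Hence the law of $(Z_{1:i},Y_{i+1:n})$ is the same under both.

After $n$ steps, the two laws of $Z_{1:n}$ agree. Since $n$ is arbitrary, this contradicts (A2). \hfill$\square$

\section{Proof of Lemma \ref{lem:var}}
\label{app:var}

For fixed $x_{1:n}$, the quantity $n\hat\sigma^2$ is the squared norm of the projection of $Y_{1:n}$ on a fixed subspace of dimension at least $n-k$. Given the true hidden sequence, the coordinates of this projection in an orthonormal basis are independent normal variables with variance $\sigma_\star^2$. Such a variable $V$ has density at most $1/(\sigma_\star\sqrt{2\pi})$, so $\E e^{-\ell^2V^2}\le1/(\sigma_\star\ell)$. For large $n$, Markov's inequality gives
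\[
\PP_\star\Big(\min_{x_{1:n}}\hat\sigma<1/\ell\Big)\le\sum_{x_{1:n}}e^n\,\E_\star e^{-\ell^2n\hat\sigma^2}\le(ke)^n(\sigma_\star\ell)^{-(n-k)} .
\]
This is summable, and the Borel--Cantelli lemma applies. \hfill$\square$

\section{Why a compactness condition is needed}
\label{app:ex}

This appendix is not used in the proofs above. It shows that if $\Theta_e$ is an arbitrary set, continuity and decay as $\|\theta_e\|\to\infty$ cannot replace (A4), even with the moment assumptions of \cite{Dum11}.

Let $k=3$, let $\Y$ have six points, let the $\nu_d$ be uniform, and parametrize each emission law by its probability vector. The next hidden letter is $3$ with probability $1/3$ after $33$, and with probability $1/2$ otherwise. The letters $1$ and $2$ share the remaining probability equally. Thus $\tau^\star=\{1,2,13,23,33\}$ and (A1) holds. The true emissions $h=(h_1,h_2,h_3)$ are positive and linearly independent.

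The length of the current run of $3$'s, truncated at $2$, is a first-order chain on three states. With emissions $f=(\frac12(h_1+h_2),h_3,h_3)$, it gives $(Y_i)$ its true law. Let $\Theta_e=\{h,f^1,f^2,\ldots\}$, where the $f^j$ are triples of positive probability vectors tending to $f$. Choose these vectors one at a time so that any six of the vectors occurring in $\Theta_e$ are linearly independent.

Linear independence gives (A3). Assumption (A2) holds because equality of the two laws forces $\theta_e=h$, and then forces $(X_i)$ to have its true law. The set $\Theta_e$ is bounded and discrete, so continuity and decay are automatic. Each emission log-density is bounded, so the moment assumptions hold. Finally, the product in (\ref{En}) depends on $(x_{1:n},y_{1:n})$ only through a table of $18$ counts. Choose for each table a parameter that attains at least half the supremum, and give these choices equal prior weights. Then (\ref{prior}) holds with $b=19$.

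However, the tree $\tau_1=\{1,2,3\}$ satisfies $p_\star\le3L_{\tau_1}$, since $f^j\to f$. The argument for large trees in the proof of Theorem~\ref{th:main} therefore applies with $\tau_1$ in place of $\tau^\star$. For $\alpha>2(b+1)$ it gives $|\hat\tau_n|\le3<|\tau^\star|$ eventually a.s.

\end{document}
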